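# Equivariant ordinary cohomology of hypersurfaces of every degree, and a criterion for freeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Costenoble and Hudson computed the $C_2$-equivariant ordinary cohomology of smooth complex quadrics, with Burnside coefficients and extended grading. We extend the calculation, including the ring structure, to smooth hypersurfaces of every degree with a linear involution. We also determine exactly which smooth complete intersections have free cohomology. Both results rest on a necessary and sufficient condition for freeness, valid for all connected finite $C_p$-complexes.

## 1. Introduction

Let $G=C_p=\langle t\rangle$ with $p$ prime. Write $R^\alpha=H^\alpha_G(X)$ for ordinary cohomology with Burnside coefficients, graded on $RO(\Pi X)$ as in [CW], and $\mathbb H$ for the cohomology of a point. Unadorned cohomology is nonequivariant and integral.

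A coset $\gamma+RO(G)$ is *free* if the Mackey functor valued cohomology in these gradings is a sum of shifted copies of the cohomologies of $G/G$ and $G/e$. The corresponding generators are said to have type $G/G$ or $G/e$.

### Previous results

- Costenoble and Hudson [CH1, CH2, CH3] computed the ring for all smooth quadrics with a linear involution. Every coset is free. There is one generator of type $G/e$ for symmetric quadrics of type (B,B), and none for the other symmetric quadrics. Projective spaces were treated in [L, CHT]. I know of no such calculation for hypersurfaces of general degree.
- Ferland and Lewis [FL] proved that the $RO(C_p)$-graded homology of a complex built from even representation cells is free, under a finiteness hypothesis. This cannot apply when $X$ or $X^G$ has odd cohomology, as hypersurfaces of degree at least 3 often do.
- For $p=2$ and constant $\mathbb F_2$ coefficients, dos Santos, Florentino and Orts [SFO] used C. May's structure theorem [Ma] to characterize Galois-maximal spaces by freeness. Theorem A below is an integral counterpart, for all primes and in the extended grading.

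### New results

A grading $\alpha$ determines an orientation local system on $X$, and its fixed part determines one on $X^G$. Call $\alpha$ *orientable* if both are trivial.

Orientable gradings include $RO(G)$, all gradings pulled back from $BU(1)$, and the ranks of all complex $G$-bundles. For a smooth complete intersection, every grading is orientable unless $X$ or a fixed component is a curve of positive genus. We consider only orientable gradings.

**Definition.** A connected finite $G$-CW complex $X$ is *regular* if:

- **(R1)** $H^*(X^G)$ is torsion-free.
- **(R2)** Each $H^k(X)$ is a direct sum of copies of $\mathbb Z[G]$ and of $G$-lattices of rank one.
- **(R3)** The total number of rank-one summands equals the rank of $H^*(X^G)$.

For $p=2$, the classification of $\mathbb Z[C_2]$-lattices shows that (R2) just says $H^*(X)$ is torsion-free.

**Theorem A.** *For a connected finite $G$-CW complex $X$, the following are equivalent:*

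1. *$X$ is regular;*
2. *some orientable coset is free;*
3. *every orientable coset is free.*

Let $\lambda$ be the standard complex character of $G$. Let $V=\bigoplus_{i\in\mathbb F_p}V_i$, where $G$ acts on $V_i$ by $\lambda^i$. For an invariant smooth complete intersection $X\subset\mathbb P(V)$, put $X_i=X\cap\mathbb P(V_i)$, $N_i=\dim_{\mathbb C}X_i$, and

$$
r_i=\begin{cases}0&X_i=\emptyset,\\ N_i+1&p\nmid\deg X_i,\\ \lfloor N_i/2\rfloor+1&p\mid \deg X_i,\end{cases}
\qquad r=\sum_i r_i .
$$

**Theorem B.** *Let $X$ be such a complete intersection, of complex dimension $N\ge1$. Its orientable cosets are free if and only if $2r\ge N$ and $H^N(X)$ satisfies (R2). For $p=2$ the second condition is automatic. When the cosets are free, the degrees of the generators are given by formula (5.3).*

*The conditions hold for all quadrics and all $p$. For $p=2$ they hold for all hypersurfaces and for all complete intersections of odd degree.*

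Freeness can fail. For a smooth intersection of two symmetric quadrics in $\mathbb P(\mathbb C^{m+n\sigma})$ with $m,n\geq 2$ even, one has $2r=N-1$.

**Theorem C.** *Let $p=2$. Let $X=\{g=0\}\subset\mathbb P(\mathbb C^{m+n\sigma})$ be a smooth invariant hypersurface of degree $d\ge2$, with $m,n\ge1$ and $m+n\ge3$. Put $q_j=\big((d-1)^j+(-1)^j(d-1)\big)/d$.*

1. *Every orientable coset is free, and the number of generators of type $G/e$ is as follows.*

| Case | Number of generators of type $G/e$ |
|---|---|
| (S) $d$ even, $tg=g$ | $(q_{m+n}-q_m-q_n+1)/2$ |
| (A) $d$ even, $tg=-g$ | $(q_{m+n}-1)/2$ |
| (O) $d$ odd, $tg=g$ | $(q_{m+n}-q_m)/2$ |

2. *In all orientable gradings the ring, with its restriction and transfer, is given by Theorem 6.2 in terms of the nonequivariant cohomology of $X$ and $X^G$. The gluing data in that theorem are determined by Propositions 5.1 and 7.1.*

For odd $d$, exchanging the eigenspaces arranges $tg=g$, so the three cases are exhaustive. Section 8 derives the relations of [CH2, Theorem 1.3] as the case $d=2$ of relations valid in every even degree.

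The method uses the Tate square of Greenlees and May [GM] and a filtration of $H^*(X^G;\mathbb F_p)$. For $p=2$ this is Kalinin's filtration; see [KR]. The rank test for degeneration in Lemma 2.1 is standard; compare [BNS, Me]. Detecting classes by their underlying and fixed-point images goes back to [L].

## 2. Borel cohomology

Assume (R1) and (R2), and put $W=H^*(X^G;\mathbb F_p)$. We regard $W$ as graded only by parity. A superscript $\varpi\in\mathbb Z/2$ selects the part of that parity.

Let $\mathbb Z_\epsilon$ be the rank-one lattice on which $t$ acts by $\epsilon$. Here $\epsilon=\pm1$ if $p=2$, and $\epsilon=1$ otherwise. Put

$$
H^k(X)_\epsilon=\ker(t-\epsilon),\qquad \mathrm{Nm}_\epsilon=\sum_{j=0}^{p-1}(\epsilon t)^j,\qquad B^k_\epsilon=H^k(X_{hG};\mathbb Z_\epsilon).
$$

The groups $B^k_\epsilon$ form a ring $B$, with a restriction map $\rho\colon B^k_\epsilon\to H^k(X)_\epsilon$. Let $\hat B=u^{-1}B$, where $u=c_1(\lambda)$.

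For a point, $\hat B$ is $K=\mathbb F_p[z^{\pm1}]$. Here $z=u$ for odd $p$, while for $p=2$ we have $z\in H^1(G;\mathbb Z_-)$ and $z^2=u$. The localization and Künneth theorems give $\hat B=W\otimes K$ in general. Setting $z=1$ defines a ring map

$$\ell\colon\hat B\to W.$$

It maps $\hat B^k_\epsilon$ isomorphically onto $W^\varpi$, where $(-1)^\varpi=\epsilon(-1)^k$. We also write $\ell$ for its composite with $B\to\hat B$.

Let $E$ be the Serre spectral sequence of $X_{hG}\to BG$ with coefficients $\bigoplus_\epsilon\mathbb Z_\epsilon$, and let $\hat E=u^{-1}E$. Thus

$$\hat E_2^{a,b}=\bigoplus_\epsilon\hat H^a(G;H^b(X)\otimes\mathbb Z_\epsilon)\ \Longrightarrow\ \hat B .$$

The rows $b\le k$ define a homogeneous $K$-submodule of $\hat B$. Let $F_k\subset W$ be its image under $\ell$. This is a finite increasing filtration by parity-graded subspaces.

**Lemma 2.1.** *Condition (R3) holds if and only if $\hat E$ degenerates at $\hat E_2$. In that case:*

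1. *$\rho\colon B^k_\epsilon\to H^k(X)_\epsilon$ is onto, and $\ell(B^k_\epsilon)=F_k^\varpi$.*
2. *The rule $\psi(\rho b)=\ell(b)$ defines a surjection $\psi\colon H^k(X)_\epsilon\to(F_k/F_{k-1})^\varpi$ with kernel $\mathrm{Nm}_\epsilon H^k(X)$. For odd $p$, the space $F_k/F_{k-1}$ is concentrated in parity $k$.*
3. *$(\rho,\ell)$ identifies $B^k_\epsilon$ with the group of pairs $(a,w)\in H^k(X)_\epsilon\times F_k^\varpi$ such that $\psi(a)=w \bmod F_{k-1}$.*

*Proof.* Each rank-one summand of $H^*(X)$ contributes one copy of $K$ to $\hat E_2$, generated in column $0$. Free summands contribute nothing. Since $\hat B$ has rank $\dim W$ over the graded field $K$, the first assertion follows. So does the parity statement in (2).

Suppose $\hat E$ degenerates. The map $E_2\to\hat E_2$ is an isomorphism in positive columns. In column $0$ it is the quotient of $H^k(X)_\epsilon$ by the norms. All differentials land in positive columns, so by induction $E$ also degenerates.

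Hence $\rho$ is onto. Its kernel is the part of $B^k_\epsilon$ filtered by the positive columns, so $\ell$ maps this kernel isomorphically onto $F_{k-1}^\varpi$. The map induced on column $0$ is $\psi$. Statements (1)–(3) follow. ∎

## 3. An exact sequence

A grading $\alpha$ has a dimension $|\alpha|$. On each component $C$ of $X^G$ it has a fibre $\alpha(C)\in RO(G)$, whose fixed dimension we denote by $\alpha_C$.

We equip orientable gradings with orientations, and sums with the sum orientation. Then $t$ acts on the orientation over $X$ by the sign $\epsilon(\alpha)=(-1)^{|\alpha|-\alpha_C}$. In particular all the $\alpha_C$ have the same parity, which we call the *parity of $\alpha$*.

If $Y$ and $Y^G$ are nonempty and connected, an orientable grading on $Y$ is isomorphic to a constant one. Indeed, its only possible monodromy consists of the two orientation characters.

Let $H$ be the Eilenberg–Mac Lane spectrum of the Burnside functor. We use the following standard properties of the theory in [CW, Chapter 3].

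- Cohomology in the gradings $\alpha+RO(G)$ is represented by a parametrized spectrum over $X$, compatibly with pullback and products. Its fibres are the suspensions of $H$ prescribed by $\alpha$. If $M_\alpha$ is its $G$-spectrum of sections, then $R^{\alpha+\beta}=\pi^G_{-\beta}M_\alpha$. For constant $\alpha$, $M_\alpha=F(X_+,\Sigma^\alpha H)$.
- The underlying and Borel theories are ordinary cohomology twisted by the orientation system. So for oriented $\alpha$ we have $\pi_0M_\alpha=H^{|\alpha|}(X)$ and $\pi_0M_\alpha^{hG}=B^{|\alpha|}_{\epsilon(\alpha)}$.
- Every $G$-vector bundle has a Thom class. Hence smooth $G$-maps of closed manifolds have Gysin maps, which satisfy the projection formula. They are compatible with the Gysin maps in underlying, Borel and fixed-point cohomology.

We therefore have multiplicative maps

$$\rho\colon R^\alpha\to H^{|\alpha|}(X),\qquad \ell\colon R^\alpha\to W,\qquad \Phi\colon R^\alpha\to\prod_C H^{\alpha_C}(C),$$

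the last being the fixed-point map. We call $(\rho y,\ell y,\Phi y)$ the *triple* of $y$. The transfer $\tau(a)$ has triple $(\mathrm{Nm}_\epsilon a,0,0)$.

For oriented $\beta\in RO(G)$, let $c(\beta)\in\mathbb F_p^\times$ be the image under $\ell$ of the Euler class of $\beta-\beta^G$. Then $c$ takes sums to products, $c(\lambda^j)=j$ for $j\neq0$, and $c=1$ if $p=2$.

Let $X$ be regular. Let $\alpha$ have dimension $k$, sign $\epsilon$ and parity $\varpi$, and put

$$D^\alpha=\bigoplus_C H^{\ge\alpha_C}(C;\mathbb F_p)\subset W .$$

Define $P^\alpha$ to be the group of triples

$$(a,w,f)\in H^k(X)_\epsilon\times(F_k\cap D^\alpha)^\varpi\times\prod_C H^{\alpha_C}(C)$$

satisfying two conditions:

- $\psi(a)=w\bmod F_{k-1}$;
- for each $C$, the component of $w|_C$ in degree $\alpha_C$ is $c(\alpha(C))f_C \bmod p$.

Also define

$$T^\alpha=\big(W/(F_{k-1}+D^{\alpha-1})\big)^{\varpi+1}.$$

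**Theorem 3.1.** *For regular $X$ there is a natural exact sequence*

$$0\to T^\alpha\xrightarrow{\ \partial\ }R^\alpha\xrightarrow{(\rho,\ell,\Phi)}P^\alpha\to0 .$$

*Triples multiply coordinatewise, and $y\cdot\partial w=\partial(\ell(y)w)$ up to the Koszul sign $(-1)^{|y|}$.*

*Proof.* We first recall the coefficients of the geometric fixed points $\Phi^GH$. Compare the cofibre sequences

$$H\mathbb Z_{hG}\to H^G\to\Phi^GH,\qquad H\mathbb Z_{hG}\to H\mathbb Z^{hG}\to H\mathbb Z^{tG}.$$

The homotopy of $H^G$ is the Burnside ring in degree $0$, and the transfer from $\mathbb Z$ is injective with cokernel $\mathbb Z$. In degrees at least $2$ the two cofibres have the same homotopy. Hence

$$\pi_*\Phi^GH=\mathbb Z[v]/(pv),\qquad |v|=2,$$

and $v$ maps to $u^{-1}$ in Tate cohomology.

Since $X$ is obtained from $X^G$ by attaching finitely many free cells, restriction gives

$$\Phi^GM_\alpha\simeq\prod_C F(C_+,\Sigma^{\alpha_C}\Phi^GH).\tag{3.1}$$

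The unit map from $\mathbb Z$ to the Burnside ring lifts $H^*(C)$ to $H_G^*(C)$. By (R1), the Atiyah–Hirzebruch spectral sequence of (3.1) is therefore generated by permanent cycles, and

$$\pi_0\Phi^GM_\alpha=\bigoplus_C\Big(H^{\alpha_C}(C)\oplus\bigoplus_{j\ge1}H^{\alpha_C+2j}(C;\mathbb F_p)\,v^j\Big).\tag{3.2}$$

The map $\Phi$ records the summands $H^{\alpha_C}(C)$.

The identification $\Phi^GS^{\alpha(C)}\simeq S^{\alpha_C}$ is given by the Euler class. So the map from (3.2) to $\pi_0M_\alpha^{tG}=\hat B^k_\epsilon\cong W^\varpi$ reduces mod $p$, sets $v=1$, and multiplies the $C$-component by $c(\alpha(C))$. Its image is $(D^\alpha)^\varpi$. Moreover, (3.2) is identified with the group of pairs $(w,f)$, with $w\in(D^\alpha)^\varpi$, that satisfy the second condition defining $P^\alpha$.

The Tate square [GM] expresses $M_\alpha^G$ as the homotopy pullback of $M_\alpha^{hG}\to M_\alpha^{tG}\leftarrow\Phi^GM_\alpha$. Consider its Mayer–Vietoris sequence. By Lemma 2.1(3), the kernel of

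$$\pi_0M_\alpha^{hG}\oplus\pi_0\Phi^GM_\alpha\to\pi_0M_\alpha^{tG}$$

is $P^\alpha$. By Lemma 2.1(1), the cokernel of the same map for $\alpha-1$ is $T^\alpha$. This gives the exact sequence. The product formulas hold because the square is multiplicative. ∎

**Lemma 3.2.** *Let $p=2$ and $a\in H^k(X)_{-\epsilon}$. Then $\tau(a)=\partial\psi(a)$ in $R^\alpha$.*

*Proof.* Both $\tau$ and $\partial$ factor through $\pi_0(M_\alpha)_{hG}$, and we compare them there.

For a point in grading $1-\sigma$, the boundary map $\hat H^{-1}(G;\mathbb Z_-)\to H_0(G;\mathbb Z_-)=\mathbb Z/2$ is an isomorphism. So the boundary of $z^{-1}$ equals the transfer of $1$.

Now choose $b\in B^k_{-\epsilon}$ with $\rho b=a$. It defines a map of Borel $G$-spectra $\Sigma^{1-\sigma}H\mathbb Z\to M_\alpha$. By naturality, the boundary of $z^{-1}b$ is the transfer of $a$. Finally, $\ell(z^{-1}b)$ represents $\psi(a)$. ∎

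## 4. Proof of Theorem A

The implication (3)⇒(2) is trivial.

**(2)⇒(1).** A basis for the coset $\gamma+RO(G)$ gives an equivalence to $M_\gamma$ from a wedge of shifts of $H$ and of $G_+\wedge H$. On underlying homotopy, this shows that the wedge is finite and proves (R2). The number $n$ of rank-one summands is the number of copies of $H$.

Taking geometric fixed points shows that $\pi_*\Phi^GM_\gamma$ is free of rank $n$ over $\pi_*\Phi^GH$. Equation (3.1) does not require regularity, and it gives $\Phi^GM_\gamma\simeq Y\wedge\Phi^GH$. Here $Y$ is a wedge of shifted Spanier–Whitehead duals of the spaces $C_+$.

Thus $Y\wedge\Phi^GH$ is a free $\Phi^GH$-module of rank $n$. Base change along the truncation $\Phi^GH\to H\mathbb Z$ shows that $H^*(X^G)$ is free abelian of rank $n$. This proves (R1) and (R3).

**(1)⇒(3).** Choose the representative $\gamma$ of the coset so that $|\gamma|=0$ and $\gamma$ is even.

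Any two finite filtrations of a finite-dimensional vector space have a common adapted basis. Apply this, in each parity, to the filtrations $F_k$ and $D^{\gamma+b}$ of $W$. We obtain a basis $\{w_j\}$ and integers $k_j,b_j$ such that

$$F_k=\langle w_j:k_j\le k\rangle,\qquad D^{\gamma+b}=\langle w_j:b_j\ge b\rangle .$$

The parity of $w_j$ is that of $b_j$. For odd $p$ we have $k_j\equiv b_j \pmod 2$, by Lemma 2.1(2).

We lift this basis in two ways. Since $SL_n(\mathbb Z)\to SL_n(\mathbb F_p)$ is onto, any basis of $\mathbb F_p^n$ lifts to a basis of $\mathbb Z^n$ after one vector is rescaled.

First, write $H^k(X)=\bigoplus_\epsilon L^k_\epsilon\oplus(\text{free }\mathbb Z[G]\text{-module})$, where $L^k_\epsilon$ is a sum of copies of $\mathbb Z_\epsilon$. By Lemma 2.1, $\psi$ identifies $L_\epsilon^k/p$ with $(F_k/F_{k-1})^\varpi$. After rescaling the $w_j$, we obtain elements $a_j$ that form bases of the lattices $L^k_\epsilon$ and satisfy $\psi(a_j)=w_j \bmod F_{k_j-1}$.

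Second, identify $\big(\prod_C H^{\gamma_C+b}(C)\big)/p$ with $D^{\gamma+b}/D^{\gamma+b+1}$ by $f\mapsto(c(\gamma(C))f_C)_C$. We obtain elements $f_j$ that form a basis of $H^*(X^G)$, and scalars $c_j\in\mathbb F_p^\times$, such that $w_j$ corresponds to $c_jf_j$.

Now put

$$
\beta_j=\begin{cases}b_j+(k_j-b_j)\sigma&p=2,\\[2pt] b_j+\tfrac12(k_j-b_j)\lambda+\lambda^{c_j}-\lambda&p\text{ odd}.\end{cases}
$$

Then $c(\beta_j)=c_j$, so $(a_j,w_j,f_j)\in P^{\gamma+\beta_j}$. By Theorem 3.1 this triple lifts to $R^{\gamma+\beta_j}$. These lifts, together with $\mathbb Z[G]$-bases of the free summands of $H^*(X)$, define a map

$$\bigvee_j\Sigma^{-\beta_j}H\ \vee\ \bigvee\Sigma^{-k}G_+\wedge H\longrightarrow M_\gamma .$$

It is an underlying equivalence by the choice of the $a_j$. On the homotopy of geometric fixed points, it is a map of finitely generated free graded $\mathbb Z[v]/(pv)$-modules. It is an isomorphism modulo $v$ by the choice of the $f_j$, and hence an isomorphism by the graded Nakayama lemma. So the map is a $G$-equivalence. ∎

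The proof also locates the generators. Those of type $G/e$ correspond to the free summands of $H^*(X)$. Those of type $G/G$ lie in gradings $\gamma+\beta_j$, and

$$\mathcal P_\gamma(x,y):=\sum_jx^{|\beta_j|}y^{|\beta_j^G|}=\sum_{k,b}\dim\big(\mathrm{gr}^F_k\,\mathrm{gr}_D^{\gamma+b}W\big)\,x^ky^b.\tag{4.1}$$

## 5. Complete intersections: proof of Theorem B

Let $h$ denote the hyperplane class. We use the Lefschetz theorem and its standard consequences [D, Chapter 5]. For a smooth complete intersection $X$ of dimension $N\geq1$:

- the pair $(\mathbb P(V),X)$ is $N$-connected;
- $H^*(X)$ is torsion-free, and outside degree $N$ it is additively that of $\mathbb P^N$;
- $h^j$ is a generator for $2j<N$, is indivisible for $2j=N$, and is $\deg X$ times a generator for $N<2j\le2N$.

### The fixed set

Choose the equations of $X$ to be eigenvectors for $G$. Each equation $g$ is then an invariant section of an equivariant line bundle, which has some weight $\mathrm{wt}_i(g)\in\mathbb F_p$ over $\mathbb P(V_i)$.

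Equations of nonzero weight vanish on $\mathbb P(V_i)$. Taking invariants in the surjective derivative of the equations shows that the others cut out $X_i$ transversally. So each $X_i$ is empty or a smooth complete intersection. Hence (R1) holds, and $r_i$ is the order of nilpotence of $h$ in $H^*(X_i;\mathbb F_p)$.

Let $\theta=\ell(c_1\mathcal O(1))$, so that $\theta|_{X_i}=h-i$. By the Chinese remainder theorem,

$$\mathbb F_p[\theta]=\prod_i\mathbb F_p[h]/(h^{r_i})\subset W,\qquad\dim\mathbb F_p[\theta]=r.\tag{5.1}$$

Let $e_\nu\in W$ be the image under $\ell$ of the Euler class of the normal bundle of $X^G$. It is the unit given by

$$e_\nu|_{X_i}=\prod_{j\ne i}(h+j-i)^{\dim V_j}\Big/\prod_{\mathrm{wt}_i(g)\ne0}\big((\deg g)h+\mathrm{wt}_i(g)\big).$$

Define a perfect pairing on $W$ by $\langle w,w'\rangle=\int_{X^G}ww'/e_\nu$. The localization formula says that $\ell(\int_Xb)=\langle\ell b,1\rangle$. So for $b\in B^j$ and $b'\in B^{j'}$,

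$$\langle\ell b,\ell b'\rangle=\begin{cases}0&j+j'<2N,\\ \int_X\rho b\cdot\rho b' \bmod p&j+j'=2N.\end{cases}\tag{5.2}$$

### The criterion

Put $s=\lceil N/2\rceil$. Condition (R2) is automatic outside degree $N$. By Theorem A and Lemma 2.1, it suffices to assume (R2) and show that $\hat E$ degenerates exactly when $r\ge s$.

The rows below $N$ are generated by the permanent cycles $h^j$ with $j<s$. So $F_{N-1}$ is spanned by the corresponding $\theta^j$, and it has dimension $\min(r,s)$ by (5.1). Thus $r\ge s$ if and only if no nonzero differential lands in a row below $N$. In particular, degeneration implies $r\geq s$.

Conversely, let $r\ge s$. Suppose $\mathsf d$ is the first nonzero differential, and that it lowers rows by $l\ge1$. Take $x$ in row $b$ with $\mathsf dx\ne0$. Then $b-l\ge N$, so $b>N$.

By Poincaré duality and (R2), complementary rows of $\hat E_2$ pair perfectly into row $2N$. So some $y$ in row $2N-b+l$ has $\mathsf dx\cdot y\ne0$. But $xy=0$, since it lies above row $2N$. The Leibniz rule gives $\mathsf dy\ne0$, and this element lies in row $2N-b<N$. This contradiction proves the criterion.

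It remains to check the listed examples.

- If $p\nmid\deg X$, then by (5.2) the matrix $\langle\theta^i,\theta^j\rangle_{0\le i,j\le N}$ is invertible, so $r\ge N+1$. This covers odd degree for $p=2$.
- The same bound covers quadrics for odd $p$. There $H^N(X)$ is zero, or has rank two and contains a nonzero fixed vector, so $G$ acts trivially on it.
- For a hypersurface and $p=2$, each $X_i$ is $\mathbb P(V_i)$ or a hypersurface in it. So $r_i\ge\lfloor\dim V_i/2\rfloor$, and $2r\ge\dim V-2=N$.

### The filtration and the generators

From now on $X$ is regular.

**Proposition 5.1.** *We have*

$$F_k=\mathrm{span}\{\theta^j:2j\le k\}\quad(k<N),\qquad F_k=F_{2N-1-k}^{\perp}\quad(k\ge N).$$

*For $2j\le N$ we have $\psi(h^j)=\theta^j$. For $N<2j\le 2N$ and $a\in H^{2j}(X)$, the class $\psi(a)$ is determined by $\langle\psi(a),\theta^{N-j}\rangle=\int_Xah^{N-j} \bmod p$.*

*Proof.* The first formula and the value of $\psi(h^j)$ follow from Lemma 2.1. By (5.2), $F_k$ is orthogonal to $F_{2N-1-k}$. Their dimensions are complementary, because Poincaré duality gives $\dim\mathrm{gr}^F_j=\dim\mathrm{gr}^F_{2N-j}$. The last statement follows from (5.2), since $h^{N-j}$ generates $H^{2N-2j}(X)$. ∎

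Normalize $\gamma$ as in Section 4. For nonempty $X_i$, let $\gamma_i^+$ and $\gamma_i^-$ be the maximum and minimum of $\gamma_C$ over the components $C$ of $X_i$. They can differ only if $N_i=0$. Let $\mu_0\le\mu_1\le\cdots$ and $\mu'_0\ge\mu'_1\ge\cdots$ list, respectively, the multisets

$$\{2l-\gamma_i^+\}\quad\text{and}\quad\{2N_i-2l-\gamma_i^-\}\qquad(i\in\mathbb F_p,\ 0\le l<r_i).$$

**Proposition 5.2.** *There are $(\operatorname{rk}H^*(X)-\operatorname{rk}H^*(X^G))/p$ generators of type $G/e$, all of dimension $N$. The generators of type $G/G$ are enumerated by*

$$\mathcal P_\gamma=x^N\sum_{C,l}\operatorname{rk}H^l(C)\,y^{l-\gamma_C}+\sum_{j=0}^{s-1}\Big[(x^{2j}-x^N)y^{\mu_j}+(x^{2N-2j}-x^N)y^{\mu'_j}\Big].\tag{5.3}$$

*Proof.* The first statement follows from (R3). For the second we evaluate (4.1).

For $j<s$, the space $\mathrm{gr}^F_{2j}$ is a line. Its exponent of $y$ is the largest $b$ such that $D^{\gamma+b}$ contains a monic polynomial of degree $j$ in $\theta$. By (5.1), a polynomial lies in $D^{\gamma+b}$ exactly when it is divisible by $\prod_i(\theta+i)^{n_i}$, where

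$$n_i=\#\{0\le l<r_i:2l-\gamma_i^+<b\}.$$

A monic multiple of degree $j$ exists exactly when $\sum n_i\le j$, that is, when $b\le\mu_j$. This gives the term $x^{2j}y^{\mu_j}$.

Since $e_\nu$ is a unit and $D^{\gamma+b}$ is an ideal, we have $(D^{\gamma+b})^\perp=D^{\gamma'+1-b}$, where $\gamma'_C=2\dim_{\mathbb C}C-\gamma_C$. By Proposition 5.1, passing to the dual of an adapted basis therefore exchanges $(\gamma,k,b)$ with $(\gamma',2N-k,-b)$. The previous paragraph, applied to the numbers $\gamma'_C$, gives the terms $x^{2N-2j}y^{\mu'_j}$.

All remaining terms have $k=N$. They are determined by setting $x=1$ in (4.1). ∎

This completes the proof of Theorem B.

## 6. The ring structure for involutions

Let $p=2$, and let $X$ be a regular smooth complete intersection. To determine the ring we must solve the extension problem in Theorem 3.1. We do this using equivariant spheres.

Call $\delta\in H_{N_i}(X_i)$ *primitive* if $h\cap\delta=0$. When $N_i=0$, require instead that $\delta$ be a difference of two points. Square brackets denote Poincaré duals.

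**Lemma 6.1.** *Let $\delta$ be primitive, and put $U=\mathbb R^{N_i}\oplus(N-N_i)\sigma$. There is a smooth $G$-map $\Delta\colon S^U\to X$ whose fixed part represents $\delta$ and for which $\Delta^*\mathcal O(1)$ is a product $G$-bundle. Its Borel Gysin class satisfies $\ell(\Delta_!1)=[\delta]$. In particular, $\psi[\Delta]=[\delta]$.*

*Proof.* Twist the action on $V$ by a sign so that $V_i$ is fixed. Let $\tilde X$ be the preimage of $X$ in the unit sphere of $V$. Its fixed set is the preimage $\tilde X_i$ of $X_i$. By the Lefschetz theorem, $\tilde X$ is $(N-1)$-connected and $\tilde X_i$ is $(N_i-1)$-connected.

By the Gysin sequence and the Hurewicz theorem, $\delta$ is represented by a map $S^{N_i}\to\tilde X_i$. For $N_i=0$ this is clear directly. The sphere $S^U$ is obtained from $S^{N_i}$ by attaching free cells of dimension at most $N$, so the map extends equivariantly to $S^U\to\tilde X$. Smooth the extension and project it to $X$. The lift to $\tilde X$ trivializes $\Delta^*\mathcal O(1)$.

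The normal bundle of $S^{N_i}$ in $S^U$ is a product, so its Euler class has image $1$ under $\ell$. For $b\in\hat B$, the projection and localization formulas give

$$\langle\ell b,\ell(\Delta_!1)\rangle=\ell\int_{S^U}\Delta^*b=\int_\delta\ell b .$$

Hence $\ell(\Delta_!1)=e_\nu[\delta]$. This equals $[\delta]$, because $h[\delta]=0$ and $e_\nu|_{X_i}$ is a polynomial in $h$ with constant term $1$. ∎

The odd homology of $X^G$ consists of the middle homology of the odd-dimensional $X_i$, and all of it is primitive. Choose a basis $\{\delta_j\}$ with each $\delta_j$ in a single component $C_j$. Choose maps $\Delta_j\colon S^{U_j}\to X$ as in Lemma 6.1, and points $x_j\in C_j$.

Orientable gradings on $S^{U_j}$ are constant, and the virtual normal bundle of $\Delta_j$ has fibre $2U_j-U_j=U_j$. Applying the Gysin map to constant classes gives

$$\Delta_{j!}\colon\mathbb H^{\alpha(C_j)-U_j}\to R^\alpha .$$

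With compatible orientations, $\Delta_{j!}(\eta)$ has triple

$$\big(\rho(\eta)[\Delta_j],\ \ell(\eta)[\delta_j],\ \Phi(\eta)[\delta_j]\big).\tag{6.1}$$

**Theorem 6.2.** *Let $\alpha$ be an oriented grading of dimension $k$ and sign $\epsilon$.*

1. *If $\alpha$ is even, then $R^\alpha=P^\alpha\oplus T^\alpha$. The summands $P^\alpha$ form a subring $P$ with coordinatewise multiplication. It contains all even classes pulled back from a point or from $BU(1)$. The transfer is*
$$\tau(a)=(\mathrm{Nm}_\epsilon a,0,0)+\partial w_a,$$
*where $w_a\in W^{\rm odd}$ takes the value $\int_{S^{U_j}}\Delta_j^*a \bmod 2$ on $\delta_j$.*

2. *If $\alpha$ is odd, then*
$$(\tau,\partial,\Delta_{j!})\colon\ H^k(X)\oplus T^\alpha\oplus\bigoplus_j\mathbb H^{\alpha(C_j)-U_j}\to R^\alpha$$
*is onto. Its kernel is generated by the relations*
$$\tau(a)=\partial\psi(a)\quad\text{if }\mathrm{Nm}_\epsilon a=0,\qquad\Delta_{j!}(\tau1)=\tau[\Delta_j]\quad\text{if }k=N.$$

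3. *For every class $y$,*
$$y\,\tau(a)=\tau(\rho(y)a),\qquad y\,\partial w=\partial(\ell(y)w).$$
*For $y\in P$, we have $y\,\Delta_{j!}(\eta)=\Delta_{j!}(y|_{x_j}\,\eta)$. The product $\Delta_{j!}(\eta)\Delta_{j'!}(\eta')$ lies in $P$ and is the product of the triples (6.1).*

Together with graded commutativity, these rules give all products. Note that $y|_{x_j}\in\mathbb H$ is obtained by restricting the triple of $y$, because $T^\alpha(\mathrm{pt})=0$ for even $\alpha$.

*Proof.* By Proposition 5.1,

$$F_k^{\rm odd}=0\quad(k<N),\qquad F_k^{\rm odd}=W^{\rm odd}\quad(k\ge N).\tag{6.2}$$

Each sphere $S_j=S^{U_j}$ is regular and also satisfies (6.2).

(1) For even $\alpha$, (6.2) shows that $T^\alpha=0$ if $k>N$. If $k\le N$, then $T^\alpha$ is the sum of the groups $H^l(C;\mathbb F_2)$ with $l$ odd and $l<\alpha_C-1$. The same description holds for each $S_j$. Since the $\delta_j$ form a basis, restriction is an isomorphism

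$$T^\alpha(X)\xrightarrow{\ \cong\ }\bigoplus_jT^\alpha(S_j).$$

Next, $P^\alpha(S_j)=P^{\alpha(C_j)}(\mathrm{pt})$. Indeed, the fixed sphere has odd dimension, and if $k=N$ then $t$ acts on $H^N(S_j)$ by $-\epsilon$. So Theorem 3.1 gives

$$H^\alpha_G(S_j)=\mathbb H^{\alpha(C_j)}\cdot1\ \oplus\ T^\alpha(S_j).$$

It follows that

$$\{y\in R^\alpha:\ \Delta_j^*y\in\mathbb H\cdot1\text{ for all }j\}$$

is a complement to $T^\alpha$. We identify it with $P^\alpha$.

These complements are closed under products. They contain the even classes from $BU(1)$, because $S_j\to BU(1)$ is $G$-homotopic to a constant map by Lemma 6.1.

To find the $T^\alpha$-component of $\tau(a)$, restrict to $S_j$. If $k\neq N$, then $\tau(\Delta_j^*a)$ is constant. If $k=N$, it equals $\partial\psi(\Delta_j^*a)$ by Lemma 3.2. This gives the stated formula.

(2) The relations hold by Lemma 3.2 and Frobenius reciprocity. Let $Q$ be the quotient of the direct sum by them. Filter $Q$ by the images of $T^\alpha$ and of $T^\alpha\oplus H^k(X)$. We check that $Q\to R^\alpha$ is an isomorphism on each of the three layers.

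The first layer maps isomorphically onto $\partial T^\alpha$, since $\partial$ is injective.

The second layer is a quotient of $H^k(X)/\ker\mathrm{Nm}_\epsilon$. By Lemma 2.1(2), that group maps isomorphically onto the subgroup of $P^\alpha$ consisting of triples $(a,0,0)$. Hence so does the layer.

The third layer is $\bigoplus_j\mathbb H^{\beta_j}/\operatorname{im}\tau$, where $\beta_j=\alpha(C_j)-U_j$ is even. Let $\bar P$ denote $P$ modulo the triples $(a,0,0)$, that is, the group of admissible pairs $(w,f)$. Theorem 3.1 for a point gives $\mathbb H^{\beta_j}/\operatorname{im}\tau=\bar P^{\beta_j}(\mathrm{pt})$.

The classes $[\delta_j]$ form a basis of $H^{\rm odd}(X^G)$. Also $|\beta_j|=k-N$ and $|\beta_j^G|=\alpha_{C_j}-\deg[\delta_j]$. So (6.2) gives

$$\bar P^\alpha(X)=\bigoplus_j\bar P^{\beta_j}(\mathrm{pt})\,[\delta_j].$$

By (6.1), the third layer maps isomorphically onto this group.

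(3) The first two formulas are Frobenius reciprocity and Theorem 3.1. The third is the projection formula, since $\Delta_j^*y$ is constant for $y\in P$.

Finally, $\Delta_{j!}(1)\Delta_{j'!}(1)$ is even and has dimension $2N>N$, where $T$ vanishes. So it lies in $P$. The general product is a multiple of it by an even element of $\mathbb H$, and therefore also lies in $P$. ∎

## 7. Hypersurfaces: proof of Theorem C

By Section 5, the fixed sets are as follows.

- **(S)** Both $X_i$ are smooth hypersurfaces of degree $d$ in $\mathbb P(V_i)$, empty when $\dim V_i=1$.
- **(A)** $X_i=\mathbb P(V_i)$ for both $i$. Here $m=n$, because $X$ contains no linear space of dimension greater than $N/2$.
- **(O)** $X_0$ is a smooth hypersurface of degree $d$, and $X_1=\mathbb P(V_1)$.

A smooth hypersurface of degree $d$ in $\mathbb P^{j-1}$ has total Betti number $j-1+q_j$. Part (1) now follows from Theorem B and Proposition 5.2.

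For part (2), Proposition 5.1 gives $F$, and gives $\psi$ outside degree $N$. It remains to describe $\psi$ in degree $N$.

In two cases we need an invariant linear subspace $\Lambda\subset X$ of dimension $N/2$.

- In case (A), take $\Lambda=X_0$.
- In case (S) with $m,n$ even, we may take $X$ to be the Fermat hypersurface. This follows from the equivariant Ehresmann theorem, since the smooth invariant equations form a connected family. Pair off the coordinates within each eigenspace, and let $\Lambda=\{x_{2j}=\zeta x_{2j-1}\}$, where $\zeta^d=-1$.

The localization formula gives

$$\ell[\Lambda]=e_\nu\cdot \iota_*(e_{\nu'}^{-1}),\tag{7.1}$$

where $\iota\colon\Lambda^G\to X^G$ is the inclusion and $\nu'$ is the normal bundle of $\Lambda^G$ in $\Lambda$.

**Proposition 7.1.** *Modulo norms, the groups $H^N(X)_{\pm}$ are spanned by the following classes:*

- *the spheres $[\Delta]$ of Lemma 6.1, for which $\psi[\Delta]=[\delta]$;*
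- *$h^{N/2}$ if $N$ is even, for which $\psi(h^{N/2})=\theta^{N/2}$;*
- *$[\Lambda]$ in the two cases above, for which $\psi[\Lambda]$ is given by (7.1).*

*Proof.* By Lemma 2.1(2), it suffices to show that the listed values span $F_N/F_{N-1}$.

Let $\mathrm{Pr}\subset W$ be the span of the classes $[\delta]$ with $\delta$ primitive. Put

$$F'=\mathrm{Pr}+\mathrm{span}\{\theta^j:2j\le N\}.$$

Then $F_{N-1}\subset F'\subset F_N$, and $F_N$ has codimension $s$ in $W$.

The codimension of $\mathrm{Pr}$ is $\sum_i(N_i+1)$, with $N_i=-1$ for empty $X_i$. For even $N_i$, the part of $\mathrm{Pr}$ on $X_i$ is the orthogonal complement of $h^{N_i/2}$ in the middle cohomology mod $2$. So $\mathrm{Pr}\cap\mathbb F_2[\theta]$ is spanned by the classes $h^{N_i/2}$ for which both $N_i$ and $\deg X_i$ are even.

We now count in each case.

- **(O)** $\mathrm{Pr}$ has codimension $N+1=r$, and the intersection is zero. So $F'$ has codimension $N-\lfloor N/2\rfloor=s$.
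- **(A)** $\mathrm{Pr}=0$ and $\dim W=r=N+2$. So $F'$ has codimension $s+1$.
- **(S)** $\mathrm{Pr}$ has codimension $N$. Also $r=\lfloor m/2\rfloor+\lfloor n/2\rfloor\le\lfloor N/2\rfloor+1$, so $F'=\mathrm{Pr}+\mathbb F_2[\theta]$. Its codimension is $N-\lfloor\frac{m-1}2\rfloor-\lfloor\frac{n-1}2\rfloor$. This is $s+1$ if $m$ and $n$ are both even, and $s$ otherwise.

So $F'=F_N$, except in the two cases where $\Lambda$ was chosen, and there one dimension is missing. In those cases $d$ is even, so $F'$ is orthogonal to $\theta^{N/2}$ by (5.2) and primitivity. On the other hand, $\langle\ell[\Lambda],\theta^{N/2}\rangle=1$ by (5.2). Hence $\ell[\Lambda]$ supplies the missing dimension. ∎

This completes the proof of Theorem C.

## 8. The Costenoble–Hudson relations in every even degree

The generators used in [CH2] have the following triples. The last entry lists the values on $X_0$ and $X_1$.

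$$\hat c_\omega=(h,\theta,(h,1)),\qquad\hat c_{\chi\omega}=(h,1+\theta,(1,h)),$$

$$\zeta_0=(1,1,(0,1)),\qquad\zeta_1=(1,1,(1,0)),\qquad e^{-j}\kappa=(0,0,(2,2)).$$

Consider case (S) with $m=2a+1$, $n=2b+1$ and $a,b\ge1$. For $d=2$ this is type (B,B). Take $X$ to be the Fermat hypersurface, and let $x$ be the class of an invariant linear subspace $\mathbb P(\mathbb C^{a+b\sigma})\subset X$.

The class $x$ is even and has dimension $N+2$, so it lies in $P$. It satisfies $d\,\rho(x)=h^{a+b+1}$ and $d\,\Phi(x)=(h^a,h^b)$. Coordinatewise multiplication gives

$$\varphi:=\hat c_\omega^{\,a}-\tfrac d2\,e^{-2(b+1)}\kappa\,\zeta_1^b\,x=(h^a,\theta^a,(0,1)),$$

$$\varphi^\chi:=\hat c_{\chi\omega}^{\,b}-\tfrac d2\,e^{-2(a+1)}\kappa\,\zeta_0^a\,x=(h^b,(1+\theta)^b,(1,0)).$$

The last two entries of $\varphi$ vanish on $X_0$. So the same triple lies in $P$ when its fixed degree on $X_0$ is raised by $2j$, and multiplying that element by $\zeta_0^j$ returns $\varphi$. Thus $\varphi$ is infinitely divisible by $\zeta_0$. Likewise $\varphi^\chi$ is infinitely divisible by $\zeta_1$.

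Next, $\varphi\varphi^\chi=(h^{a+b},0,0)$. By Lemma 2.1(2), $h^{a+b}=(1+t)y$ for some $y\in H^N(X)$. The group $T^\alpha$ vanishes in the grading of $\varphi\varphi^\chi$, and the triple of $x^2$ vanishes for degree reasons. Since $t$ acts trivially on $H^{N+2}(X)$, we obtain

$$\varphi\varphi^\chi=\tau(y),\qquad x^2=0,\qquad h^{a+b+1}=2hy,\qquad\tfrac d2\,\rho(x)=hy .$$

For $d=2$ these are the divisibility statements and relations of [CH2, Theorem 1.3], with the regrading units suppressed. The one remaining relation there is the classical nonequivariant formula for $y^2$.

In this family, Theorem C gives one generator of type $G/e$ when $d=2$, in agreement with [CH2]. For a quartic fourfold in $\mathbb P(\mathbb C^{3+3\sigma})$ it gives 86.
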